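\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}

\title[Real quadratic fields of $5$-rank at least four]{Real quadratic fields with class group of $5$-rank at least four via a bielliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1992 Mestre constructed infinitely many real quadratic fields whose class group has $5$-rank at least $3$. We prove that there are infinitely many whose class group has $5$-rank at least $4$, and that their completions at finitely many primes can be prescribed arbitrarily. The fields are generated by points on a curve of genus $13$ which is a double cover of an elliptic curve of positive rank. The anti-invariant part of its Jacobian has four elliptic factors, each of which is the quotient of an elliptic curve by a rational point of order $5$. The curve comes from four representations of $-6479$, up to fourth powers, by the binary form $mn(m^2+mn-n^2)$.
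\end{abstract}

\maketitle

\section*{Introduction}

For a number field $K$ and a prime $p$, the \emph{$p$-rank} of the class group $\Cl(K)$ is the dimension of $\Cl(K)/p\,\Cl(K)$ over $\bF_p$. The heuristics of Cohen and Lenstra \cite{CL} predict that for odd $p$ every $p$-rank occurs for a positive proportion of the real quadratic fields, and likewise for the imaginary ones. It is already difficult to show that a given small rank is reached infinitely often. Yamamoto \cite{Yam} and Weinberger \cite{Wei} obtained infinitely many real quadratic fields of $p$-rank at least $1$, and Yamamoto obtained infinitely many imaginary ones of $p$-rank at least $2$. Larger ranks have been reached for $p=3$; see \cite{LYW} and the references there. For $p=5$, Mestre used isogenies of elliptic curves to reach rank $2$ in \cite{Mes83} and rank $3$ in \cite{Mes92}, for fields of either signature. To our knowledge the latter result has remained the record for real quadratic fields. A quantitative version of it, together with an account of the whole problem, can be found in the survey of Gillibert and Levin \cite[\S2.3]{GLsurvey}. Real fields present an additional difficulty: constructions based on rational torsion in Picard groups lose one from the rank because of the fundamental unit (cf.~\cite[\S5.5]{Lev}).

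In this paper we settle the next case for $p=5$.

\begin{theorem}[Real quadratic fields of $5$-rank at least four]\label{main}
There are infinitely many real quadratic fields whose class group has $5$-rank at least $4$.
\end{theorem}

By class field theory, Theorem \ref{main} is the case $S=\{\infty\}$, $d_\infty=1$ of the following more precise statement.

\begin{theorem}[Unramified extensions with prescribed local behavior; Theorem \ref{precise}]\label{mainlocal}
Let $S$ be a finite set of places of $\bQ$, and let $d_v\in\bQ_v^\times$ be given for each $v\in S$. There are infinitely many quadratic fields $K=\bQ(\sqrt d)$, with $d\in d_v\bQ_v^{\times2}$ for all $v\in S$, which admit an everywhere unramified Galois extension with group $(\bZ/5\bZ)^4$ in which all places above $S$ split completely.
\end{theorem}

The proof builds on that of \cite{Mes92}. If $E\to F$ is an isogeny with constant kernel $\bZ/5\bZ$, then a point of $F(K)$ determines a character of $\Gal(\Qbar/K)$ with values in $\bZ/5\bZ$. This character is unramified provided that the point is close to the origin at the bad primes. Mestre found a one-parameter family of such curves $F$, and triples in this family which, as double covers of $\bP^1$, have three branch points in common. The fiber product of such a triple is a double cover of a rational curve, and so has many quadratic points.

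With four curves the base of the double cover has genus $1$, and it need not have any rational points. (Bases of genus $1$ were used in a similar way by Rubin and Silverberg \cite{RS} to construct quadratic twists of Mordell--Weil rank $4$.) Our new observation is that the form $\Phi(m,n)=mn(m^2+mn-n^2)$ satisfies
\begin{equation}\label{coincidence}
\Phi(1,19)=\Phi(11,19)=\Phi(-31,19)=3^{-4}\,\Phi(1,81)=-6479.
\end{equation}
Equality up to squares gives four members of Mestre's family with three common branch points. Equality up to \emph{fourth} powers makes eight branch points of the resulting double cover rational. These points serve two purposes. The difference of two of them has infinite order, so that the base has positive rank, and the rational points close to one of them give unramified characters. Faltings' theorem then shows that the four characters are independent, with finitely many exceptions.

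The paper is organized as follows. In \S\ref{curves} we derive the formulas for Mestre's family and select the four curves. In \S\ref{cover} we study their fiber product, its quotient of genus $1$, and its \'etale covers of degree $5$. The main theorem is proved in \S\ref{fields}. Throughout, a curve given by affine equations stands for its smooth projective model, and curves and morphisms are defined over $\bQ$ unless we say otherwise.

\section{Elliptic curves with an isogeny of degree five}\label{curves}

In \S\ref{family} we describe the quotient of an elliptic curve with a rational point of order $10$ by its subgroup of order $5$. The model that we obtain is due to Mestre \cite{Mes92}. We include the computation because our argument depends on the exact quadratic twist. In \S\ref{four} we specialize to the four parameters given by Equation \eqref{coincidence}.

\subsection{Mestre's family}\label{family}
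Let $u\in\bQ\setminus\{0,1,-1\}$, and set
\begin{align*}
q&=u^2+u-1, & a&=(u^2+1)(u^4-2u^3-6u^2+2u+1),\\
r&=u^2-4u-1, & A&=(u^2+1)(u^4+22u^3-6u^2-22u+1).
\end{align*}
Put $b=(u^2-1)^5r$. We have the identities
\begin{equation}\label{identities}
a^2-b=64u^5q,\qquad A^2-(u^2-1)r^5=64uq^5.
\end{equation}
Indeed, after dividing by $u^6$ and writing $z=u-u^{-1}$, they become
\begin{align*}
(z^2+4)(z^2-2z-4)^2-z^5(z-4)&=64(z+1),\\
(z^2+4)(z^2+22z-4)^2-z(z-4)^5&=64(z+1)^5.
\end{align*}
Since $q$ and $r$ have no rational roots, both $b$ and $a^2-b$ are nonzero. Hence
\[E_u:\ Y^2=X(X^2-2aX+b)\]
is an elliptic curve over $\bQ$.

\begin{lemma}\label{torsion}
The group $E_u(\bQ)$ has a subgroup $N_u$ of order $5$, whose nonzero points have $X$-coordinates
\[X_1=(u-1)^2(u+1)^4,\qquad X_2=(u-1)^4(u+1)^2.\]
\end{lemma}
\begin{proof}
We have $b/X_1=(u-1)^3(u+1)r$ and $b/X_2=(u-1)(u+1)^3r$. Expanding gives
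\begin{equation}\label{sumdiff}
\begin{aligned}
X_1+b/X_1-2a&=16u^4, &\qquad X_1-b/X_1&=8u^2(u-1)^2(u+1),\\
X_2+b/X_2-2a&=16u^2, & X_2-b/X_2&=8u(u-1)(u+1)^2.
\end{aligned}
\end{equation}
By the left column, $P=(X_1,4u^2X_1)$ is a rational point of $E_u$. The duplication map acts on $X$-coordinates by
\[X\longmapsto\frac{(X-b/X)^2}{4(X+b/X-2a)},\]
and by Equation \eqref{sumdiff} it interchanges $X_1$ and $X_2$. Thus $4P=\pm P$. As $X_1\neq X_2$, we have $3P\neq0$, and so $P$ has order $5$.
\end{proof}

\begin{proposition}[cf.~\cite{Mes92}]\label{quotient}
The elliptic curve $E_u/N_u$ is isomorphic over $\bQ$ to
\[y^2=(x^2-uq)(8q^2x+A),\]
with origin the point at infinity.
\end{proposition}
\begin{proof}
Write $h(X)=X^3-2aX^2+bX$. By the formulas of V\'elu \cite{Vel}, the quotient has an equation
\[Y^2=\xi^3-2a\xi^2+(b-5\nu)\xi+c,\qquad \nu=2h'(X_1)+2h'(X_2),\]
for some $c\in\bQ$, and the image of a point $R\notin N_u$ has abscissa
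\[\xi(R)=X(R)+\sum_{Q\in N_u\setminus\{0\}}\bigl(X(R+Q)-X(Q)\bigr).\]
Since $h'(X)=X\bigl(2(X+b/X-2a)+(X-b/X)\bigr)$, Equation \eqref{sumdiff} yields
\[\nu=16u(u^2-1)^2(u^6+6u^5+5u^4+4u^3-5u^2+6u-1).\]
Translation by the point $(0,0)$ of order $2$ sends $X$ to $b/X$. The image of $(0,0)$ is therefore a point of order $2$ with abscissa
\[\xi_0=-2(X_1-b/X_1)-2(X_2-b/X_2)=-16u(u^4-1).\]
In the coordinate $Z=\xi-\xi_0$ the cubic has no constant term, and its coefficients of $Z^2$ and $Z$ are respectively
\[3\xi_0-2a=-2A,\qquad 3\xi_0^2-4a\xi_0+b-5\nu=(u^2-1)r^5.\]
By Equation \eqref{identities}, the quotient is $Y^2=Z\bigl((Z-A)^2-64uq^5\bigr)$. It remains to substitute $Z=8q^2x+A$ and $Y=8q^2y$.
\end{proof}

\subsection{Four curves with three common branch points}\label{four}
From now on, let
\[\delta=-6479=-11\cdot19\cdot31.\]
Suppose that $uq=\delta w^4$ for some $w\in\bQ^\times$. Substituting $x=w^2t$ in Proposition \ref{quotient}, and replacing $y$ by $2qw^3y$, we obtain the model
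\begin{equation}\label{model}
y^2=2(t^2-\delta)(t-e),\qquad e=-\frac{A}{8q^2w^2}.
\end{equation}
The important point is that its leading coefficient does not depend on $u$. Equation \eqref{coincidence} provides four solutions of $uq=\delta w^4$, listed below. The first three have the same value of $uq$, like the triples in \cite{Mes92}.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
i&u_i&q_i&w_i&e_i&e_i\bmod 13\\ \hline
1&1/19&-341/19^2&1/19&1010161/341^2&1\\
2&11/19&-31/19^2&1/19&73543801/31^2&7\\
3&-31/19&11/19^2&1/19&1454610481/11^2&3\\
4&1/81&-6479/81^2&1/27&-25688126879/19437^2&10
\end{array}
\end{equation}
In particular, the $e_i$ are distinct, and
\begin{equation}\label{sizes}
-100<e_4<0<e_1<e_2<10^5,\qquad e_3>10^7.
\end{equation}
We have proved the following.

\begin{proposition}\label{fourcurves}
For $1\leq i\leq4$, let $f_i(t)=2(t^2-\delta)(t-e_i)$, and let $F_i$ be the elliptic curve $y_i^2=f_i(t)$ with origin at infinity. Put $E_i=E_{u_i}$. Then there is an isogeny $\varphi_i:E_i\to F_i$ over $\bQ$ whose kernel is the constant group $\bZ/5\bZ$. \qed
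\end{proposition}

\section{The fiber product as a double cover of an elliptic curve}\label{cover}

We now consider the four curves $F_i$ simultaneously. In \S\ref{product} we exhibit their fiber product over the $t$-line as a double cover of a curve $B$ of genus $1$. We show in \S\ref{points} that $B(\bQ)$ is infinite, and deduce an approximation property. In \S\ref{etale} we use the isogenies $\varphi_i$ to construct covers of $B$ of large genus.

\subsection{The fiber product and its involution}\label{product}
Let $C$ be the curve with function field $\bQ(t,y_1,y_2,y_3,y_4)$, where $y_i^2=f_i(t)$. The factor $t-e_i$ divides $f_j$ only for $j=i$, so the $f_i$ are independent modulo squares in $\Qbar(t)$. Thus $C$ is geometrically connected, and $t:C\to\bP^1$ is a Galois cover whose group $\Gamma\cong(\bZ/2\bZ)^4$ acts by changing the signs of the $y_i$. Denote by $\pi_i:C\to F_i$ the projections, which have degree $8$. Let $\iota\in\Gamma$ be the involution that changes all four signs, and set
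\[B:=C/\langle\iota\rangle.\]
The function field of $B$ is $\bQ(t,s_2,s_3,s_4)$, where
\[s_i=\frac{y_i}{y_1},\qquad s_i^2=\frac{t-e_i}{t-e_1}.\]

\begin{lemma}\label{genus}
The curve $C$ has genus $13$, the involution $\iota$ has $24$ geometric fixed points, and $B$ has genus $1$. The map $t:B\to\bP^1$ is unramified over $\infty$, and the fiber consists of eight rational points, distinguished by the values $(s_2,s_3,s_4)\in\{\pm1\}^3$.
\end{lemma}
\begin{proof}
The cover $C\to\bP^1$ has seven branch points, with eight points over each. Over $e_i$, the inertia group is generated by the change of sign of $y_i$ alone. Over $\infty$ and $\pm\sqrt\delta$, it is generated by $\iota$. Hence $2g(C)-2=-32+7\cdot8=24$, and $\iota$ has $3\cdot8$ fixed points. The Riemann--Hurwitz formula for $C\to B$ gives $g(B)=1$.

It also follows that $B\to\bP^1$ is unramified over $\infty$, where each $s_i^2$ takes the value $1$. The group $\Gamma/\langle\iota\rangle$ acts simply transitively both on the fiber and on the set of sign vectors. So each point of the fiber is determined by its sign vector, and is therefore rational.
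\end{proof}

Let $O$ and $O'$ be the points of $B$ over $\infty$ with sign vectors $(1,1,1)$ and $(-1,1,1)$. We regard $B$ as an elliptic curve with origin $O$.

\subsection{Rational points on the base}\label{points}
We use two standard facts about an elliptic curve over $\bQ_p$ (see \cite[\S\S VII.3, VII.6]{Sil}). Its group of $\bQ_p$-points has an open subgroup of finite index isomorphic to $\bZ_p$. If $p$ is odd and the reduction is good, then reduction is injective on the torsion subgroup of this group.

\begin{proposition}\label{rank}
The point $O'\in B(\bQ)$ has infinite order.
\end{proposition}
\begin{proof}
Let $G$ be the curve $\eta^2=g(t)$ of genus $1$, where $g(t)=\prod_{i=1}^4(t-e_i)$. It has two rational points $\infty_\pm$ at infinity, at which $\eta/t^2=\pm1$. The formula $\eta=(t-e_1)^2s_2s_3s_4$ defines a morphism $B\to G$ which sends $O$ to $\infty_+$ and $O'$ to $\infty_-$. It is thus enough to show that the divisor class $D=[\infty_+-\infty_-]$ has infinite order.

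By Table \eqref{table}, the curve $G$ has good reduction at $13$, and
\[g(t)\equiv(t-1)(t-7)(t-3)(t-10)\equiv(t-2)^4-1\pmod{13}.\]
On the reduced curve we have $(\eta-(t-2)^2)(\eta+(t-2)^2)=-1$. So the function $\eta-(t-2)^2$ has no zeros or poles in the affine part, and its divisor is $2\infty_+-2\infty_-$. In other words, $2D$ reduces to zero modulo $13$.

Suppose that $D$ is torsion. Then $2D=0$, by injectivity of reduction. A function on $G$ with divisor $2\infty_+-2\infty_-$ has the form $g_0(t)+g_1(t)\eta$ with $g_0,g_1\in\bQ[t]$. This function and its conjugate $g_0-g_1\eta$ have poles of order at most $2$, so $\deg g_0\leq2$ and $g_1$ is constant. Moreover $g_1\neq0$, because the divisor is not invariant under $\eta\mapsto-\eta$. The norm $g_0^2-g_1^2g$ is constant. Hence $g_0$ is quadratic and $g$ is a polynomial in $g_0$, so that the set of roots of $g$ is invariant under a reflection $t\mapsto c-t$. Since $e_4<e_1<e_2<e_3$, this forces $e_3+e_4=e_1+e_2$, contrary to Equation \eqref{sizes}.
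\end{proof}

\begin{lemma}\label{approx}
Let $S$ be a finite set of places of $\bQ$, let $d_v\in\bQ_v^\times$ for $v\in S$, and let $M>0$. There are infinitely many $R\in B(\bQ)$ with $t(R)\neq\infty$ such that
\[|t(R)|_v>M\quad\text{and}\quad f_1(t(R))\in d_v\bQ_v^{\times2}\qquad\text{for all }v\in S.\]
\end{lemma}
\begin{proof}
We may assume that $\infty\in S$. For each prime $p\in S$ choose an open subgroup of $B(\bQ_p)$ isomorphic to $\bZ_p$. Let $P$ be a positive multiple of $O'$ which lies in all these subgroups and in the identity component $B(\bR)^0\cong\bR/\bZ$. Let $V_v$ be the closure of $\bZ P$ in $B(\bQ_v)$. By Proposition \ref{rank}, the subgroup $V_p=\bZ_pP$ is open, and $V_\infty=B(\bR)^0$.

The group $\bZ P$ is dense in $\prod_{v\in S}V_v$. Indeed, by the Chinese remainder theorem, $kP$ lies in prescribed nonempty open subsets of the $V_p$ for all $k$ in some arithmetic progression. Along this progression the points $kP$ are dense in the circle $V_\infty$, since $P$ has infinite order.

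By Lemma \ref{genus}, the function $1/t$ is a local analytic coordinate on $B(\bQ_v)$ at $O$. When $|t|_v$ is large,
\[f_1(t)=2t\cdot t^2(1-\delta/t^2)(1-e_1/t)\]
lies in the square class of $2t$. So the two conditions at $v$ hold on a nonempty open subset of $V_v$. The product of these subsets has no isolated points, and therefore contains infinitely many points of $\bZ P$.
\end{proof}

\subsection{\'Etale covers of degree five}\label{etale}
Put $E=\prod_iE_i$ and $F=\prod_iF_i$. The product $\varphi:E\to F$ of the isogenies in Proposition \ref{fourcurves} has constant kernel $N\cong(\bZ/5\bZ)^4$. The morphism $\pi=(\pi_1,\dots,\pi_4):C\to F$ is anti-invariant, that is,
\begin{equation}\label{anti}
\pi\circ\iota=-\pi.
\end{equation}
Let $H\subset N$ be a subgroup of index $5$, and let $E/H\to F$ be the induced isogeny. The fiber product
\[C_H:=C\times_F(E/H)\]
is a torsor over $C$ under the group $N/H\cong\bZ/5\bZ$. By Equation \eqref{anti}, it carries the involution $\iota_H=(\iota,-1)$. The quotient $B_H:=C_H/\langle\iota_H\rangle$ maps to $B$ with degree $5$.

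\begin{proposition}\label{connected}
For every subgroup $H\subset N$ of index $5$, the curve $B_H$ is geometrically connected of genus $25$.
\end{proposition}
\begin{proof}
We work over $\Qbar$. Let $\alpha_i\in H^1_{\text{\'et}}(F_i,\bZ/5\bZ)$ be the class of the torsor $\varphi_i$. It is nonzero because $E_i$ is connected. As the degree of $\pi_i$ is prime to $5$, the class $\pi_i^*\alpha_i\in H^1_{\text{\'et}}(C,\bZ/5\bZ)$ is nonzero as well.

Let $\epsilon_i:\Gamma\to\{\pm1\}$ be the character by which $\Gamma$ acts on $y_i$. Then $\pi_i\circ\gamma=\epsilon_i(\gamma)\pi_i$ for $\gamma\in\Gamma$. Since $-1$ acts on $H^1_{\text{\'et}}(F_i,\bZ/5\bZ)$ by $-1$, the class $\pi_i^*\alpha_i$ is an eigenvector for $\Gamma$ with character $\epsilon_i$. The four characters are distinct, so the four classes are linearly independent. The class of $C_H\to C$ is $\sum_ic_i\pi_i^*\alpha_i$, where $(c_1,\dots,c_4)\neq0$ is a linear form on $N$ with kernel $H$. It is therefore nonzero, and $C_H$ is connected. In particular $2g(C_H)-2=5\cdot24=120$.

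Let $x\in C$ be a fixed point of $\iota$. The fiber of $C_H$ over $x$ is a coset of $N/H$ in $E/H$, on which $\iota_H$ acts by negation. Since $N/H$ has odd order, exactly one point of this coset is fixed. Thus $\iota_H$ has $24$ fixed points, and $120=2(2g(B_H)-2)+24$ gives $g(B_H)=25$.
\end{proof}

\section{Unramified extensions of quadratic fields}\label{fields}

In this section we prove the main theorem, which we restate.

\begin{theorem}[Unramified extensions with prescribed local behavior]\label{precise}
Let $S$ be a finite set of places of $\bQ$, and let $d_v\in\bQ_v^\times$ for $v\in S$. There are infinitely many quadratic fields $K=\bQ(\sqrt d)$ such that:
\begin{enumerate}
\item $d\in d_v\bQ_v^{\times2}$ for every $v\in S$;
\item $K$ has an everywhere unramified Galois extension with group $(\bZ/5\bZ)^4$ in which all places above $S$ split completely.
\end{enumerate}
\end{theorem}

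In \S\ref{characters} we attach to almost every $R\in B(\bQ)$ a quadratic field $K_R$ and a homomorphism from its absolute Galois group to $N$. We show in \S\ref{surjectivity} that this homomorphism is almost always surjective, and in \S\ref{ramification} we control its ramification. These results are combined with Lemma \ref{approx} in \S\ref{proof}.

\subsection{Specializing the isogenies}\label{characters}
We will repeatedly use Faltings' theorem \cite{Fal}: a geometrically connected curve of genus at least $2$ over a number field has only finitely many points over that field. In particular $C(\bQ)$ is finite. Let $\Omega$ be the set of $R\in B(\bQ)$ that are not images of points of $C(\bQ)$; it has finite complement in $B(\bQ)$. For $R\in\Omega$, the fiber of $C\to B$ over $R$ consists of two conjugate points $\widetilde R$ and $\iota\widetilde R$, defined over a quadratic field $K_R$. Since $\bQ(C)=\bQ(B)(y_1)$, we have
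\begin{equation}\label{field}
K_R=\bQ\bigl(\sqrt{f_1(t(R))}\bigr)\qquad\text{whenever }t(R)\neq e_1,\infty.
\end{equation}

Fix one of the two points $\widetilde R$, and choose $Q\in E(\Qbar)$ with $\varphi(Q)=\pi(\widetilde R)$. Because the points of $N$ are rational, the map
\[\chi_R:\Gal(\Qbar/K_R)\longrightarrow N,\qquad\sigma\longmapsto\sigma Q-Q,\]
is a continuous homomorphism which does not depend on $Q$.

\subsection{Independence of the four characters}\label{surjectivity}
Over a rational base one would now apply Hilbert's irreducibility theorem. We use the curves $B_H$ instead.

\begin{proposition}\label{surjective}
The homomorphism $\chi_R$ is surjective for all but finitely many $R\in\Omega$.
\end{proposition}
\begin{proof}
Suppose that the image of $\chi_R$ lies in a subgroup $H\subset N$ of index $5$. Then the image $Q'$ of $Q$ in $E/H$ is defined over $K_R$. Let $\sigma$ be the nontrivial automorphism of $K_R$. We have $\sigma\widetilde R=\iota\widetilde R$, so Equation \eqref{anti} shows that
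\[n:=Q'+\sigma Q'\]
lies in the kernel $N/H$ of $E/H\to F$. The point $n$ is rational and killed by $5$. Hence $Q''=Q'+2n$ is another lift of $\pi(\widetilde R)$, and $Q''+\sigma Q''=5n=0$. This means that $\sigma$ and $\iota_H$ agree on the point $(\widetilde R,Q'')\in C_H(K_R)$. Its image in $B_H$ is therefore a rational point lying over $R$.

By Proposition \ref{connected} and Faltings' theorem, each set $B_H(\bQ)$ is finite. There are only finitely many subgroups $H$, and the proposition follows.
\end{proof}

\subsection{Controlling the ramification}\label{ramification}
The next lemma is the usual Chevalley--Weil argument near a rational ramification point; compare \cite{Mes83, GL, GLsurvey}. Let $S_0$ consist of $\infty$, $5$, and the primes of bad reduction of $E$.

\begin{lemma}\label{unramified}
Let $S\supset S_0$ be a finite set of places. There is a constant $M$ with the following property. If $R\in\Omega$ satisfies $|t(R)|_p>M$ for every prime $p\in S$, then $\chi_R$ is unramified at every place of $K_R$, and it is trivial on the decomposition groups of the places above $S$.
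\end{lemma}
\begin{proof}
Let $L$ be a completion of $K_R$ at a place above $v$. If $v=\infty$, then the decomposition group has order at most $2$, and $\chi_R$ is trivial on it because $N$ has odd order.

Suppose that $v=p\notin S$. Then $\varphi$ extends to a finite \'etale isogeny of abelian schemes over $\bZ_p$. By properness, $\pi(\widetilde R)$ extends to a point with values in the ring of integers of $L$. Its inverse image under $\varphi$ is finite \'etale over that ring, so $\chi_R$ is unramified at this place.

Finally, suppose that $v=p\in S$. The isogeny $\varphi_i$ is \'etale, so by the inverse function theorem $\varphi_i(E_i(L))$ contains a neighborhood of the origin in $F_i(L)$. It thus contains all points with $|t|_p>M_{i,L}$, for some constant $M_{i,L}$. Each $\bQ_p$ has only finitely many extensions of degree at most $2$. We may therefore take $M$ larger than all the constants $M_{i,L}$ that can occur for $p\in S$, independently of $R$. The four components of $\pi(\widetilde R)$ have the same coordinate $t(R)$. Hence $\pi(\widetilde R)\in\varphi(E(L))$, which says that $\chi_R$ is trivial on the decomposition group.
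\end{proof}

\subsection{Proving the main theorem}\label{proof}
\begin{proof}[Proof of Theorem \ref{precise}]
After enlarging $S$ and choosing the additional $d_v$ arbitrarily, we may assume that $S\supset S_0$. Take $M$ as in Lemma \ref{unramified}. Lemma \ref{approx} gives an infinite set of points $R\in B(\bQ)$ such that $|t(R)|_v>M$ and $f_1(t(R))\in d_v\bQ_v^{\times2}$ for all $v\in S$. Discard the finitely many that are not in $\Omega$, and, using Proposition \ref{surjective}, the finitely many for which $\chi_R$ is not surjective.

For each remaining $R$, the field $K_R$ satisfies (1) by Equation \eqref{field}. The fixed field of $\ker\chi_R$ is a Galois extension of $K_R$ with group $N\cong(\bZ/5\bZ)^4$, and it satisfies (2) by Lemma \ref{unramified}. Lastly, for a given quadratic field $K$ the set $C(K)$ is finite by Faltings' theorem, so $K_R=K$ for only finitely many $R$. We thus obtain infinitely many distinct fields.
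\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{precise} with $S=\{\infty\}$ and $d_\infty=1$. The resulting fields $K$ are real, and the Artin map gives a surjection $\Cl(K)\to(\bZ/5\bZ)^4$.
\end{proof}

\begin{remark}
The construction has two limitations. Our fields are parametrized by the rational points of an elliptic curve, so the method gives no power lower bound for their number, such as the one known for rank $3$ \cite[Thm.~2.5]{GLsurvey}. It also stops at rank $4$: a fifth curve of the form \eqref{model} would lead to a base of genus $5$, which has only finitely many rational points.
\end{remark}

\end{document}
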